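\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tcolorbox}
\usepackage{hyperref}

\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{observation}[lemma]{Observation}

\title{A short proof of the existence of EFX allocations\\ in triangle-free and bounded-degree multigraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider allocations of indivisible goods that are envy-free up to any good (EFX), when the agents are the vertices of a multigraph and each of them has a monotone valuation over its incident edges. Sgouritsa and Sotiriou proved that an EFX allocation exists if (a) the multigraph is bipartite, or (b) no agent has more than $\lceil n/4\rceil-1$ neighbors, where $n$ is the number of agents, or (c) the underlying simple graph has girth at least 6. Afshinmehr et al.\ later extended (a) and (c) to all triangle-free multigraphs.

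We derive all these results from one short, self-contained construction. Each agent ranks its neighbors by a minimax value, and a 2-coloring of the union of two matchings then decides who cuts and who chooses. The construction needs only that any two vertices of a triangle have at most $\lceil n/2\rceil$ neighbors in total.
\end{abstract}

\section{Introduction}

When goods are indivisible, envy cannot always be avoided. An allocation is \emph{envy-free up to any good} (EFX) \cite{CKMPSW} if no agent prefers a proper subset of another agent's bundle to its own bundle. For monotone valuations, such an allocation exists for two agents \cite{PR}, but may fail to exist for three \cite{NoEFX}. It is therefore natural to ask what structure guarantees existence. Christodoulou et al.~\cite{CFKS} let the agents be the vertices of a graph and the goods its edges, each good mattering only to its endpoints. They proved existence for simple graphs.

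For multigraphs with monotone valuations, Sgouritsa and Sotiriou~\cite{SS} proved existence under each of the conditions (a), (b), (c) above. Each condition has its own initial allocation. The one for (b) splits some sets of parallel edges into three bundles and computes a maximum weight matching, while the one for (c) revises the splits as it runs. Afshinmehr, Ashuri, Mahmoudkhan and Mehlhorn~\cite{AAMM} proved existence for triangle-free multigraphs, which covers (a) and (c) but not (b). Their initial allocation comes from a picking order that is built from both ends under seven invariants, and it is then improved by a sequence of local adjustments. To our knowledge, the simplest route to the three results so far has been to use \cite{AAMM} for (a) and (c), and \cite{SS} for (b).

\subsection{Our Results}

We replace these arguments by a single one. Let $n$ be the number of vertices and $N(i)$ the set of neighbors of vertex $i$. Valuations are arbitrary monotone functions throughout.

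\begin{theorem}\label{thm:main}
Suppose that $|N(i)\cup N(j)|\le\lceil n/2\rceil$ for all adjacent vertices $i,j$ that have a common neighbor. Then a complete EFX allocation exists.
\end{theorem}

In a triangle-free multigraph the hypothesis is vacuous. If every vertex has at most $\lceil n/4\rceil$ neighbors, then two vertices with a common neighbor have at most $2\lceil n/4\rceil-1\le\lceil n/2\rceil$ neighbors in total. We thus obtain Theorems 1--3 of \cite{SS}, with one more neighbor allowed in (b), and the existence theorem of \cite{AAMM}.

\begin{corollary}
A complete EFX allocation exists in every triangle-free multigraph, and in particular under (a) or (c). It also exists whenever every vertex has at most $\lceil n/4\rceil$ neighbors, and in particular under (b).
\end{corollary}

\subsection{Our Techniques}

We keep the three-step outline of \cite{CFKS,SS,AAMM}: find a partial orientation, improve it, and park the remaining edges with non-envied vertices. The main simplification is in the first step.

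\paragraph{Initial allocation.}
The edges between two vertices are split into two halves. The value of the better half depends on who cuts, and this is why the earlier proofs choose the splits adaptively or use three bundles. We instead let a vertex measure these edges by the \emph{minimum, over all splits, of the value of the better half}. As a chooser, it gets at least this much whoever cuts. As a cutter, it can make both halves worth at most this much. So each vertex has one fixed ranking of its neighbors, as in a simple graph.

Conflicts between these rankings form two matchings, and we resolve them by a 2-coloring. With either color, no vertex is both envious and envied, which is the property used in \cite{AAMM}. With one of the two colors, at most half of the vertices are envied, which is the property used in \cite{SS} for (b). All splits are fixed before any edge is allocated, and a single round of picking suffices.

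\paragraph{Improving the allocation.}
Our invariant compares the bundle of a vertex with every half, allocated or not. Releasing edges cannot violate it, so no repair procedure is needed. We simply maximize social welfare subject to the invariant.

\paragraph{Final allocation.}
The exchange in Step 2 and the two parking rules in Step 3 are taken from earlier work. Parking with a vertex that is adjacent to neither endpoint is the rule of \cite{SS} for (b). Parking with the envious vertex is used in \cite{SS} for (a) and in \cite{AAMM}. We choose between the two rules separately for each pair of vertices.

\subsection{Further Related Work}

Bipartite multigraphs were studied independently in \cite{ADKMR,BP}, and hypergraphs are treated in \cite{LSS}. For cancelable valuations, EFX allocations exist in all multigraphs \cite{AAMMS}; see \cite{LSS} for a pointer to a parallel proof. These results do not cover general monotone valuations. The proof in \cite{AAMMS} uses EFX-cuts that are also balanced for the cutter. Our minimax splits serve a related purpose, but they need not be EFX-cuts.

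The minimax value is the two-part case of a share that is standard for chores \cite{ARSW}. Our coloring argument descends from the alternating path count in \cite{SS}. The maps $f$ and $g$ below resemble the first and second posts in the theory of popular matchings \cite{AIKM}.

\section{Preliminaries}

{\bf Multigraph setting.} Let $G=(V,E)$ be a finite loopless\footnote{Loops cause no difficulty. A loop at a vertex that has a neighbor can be regarded as an edge to that neighbor. Loops at a vertex without neighbors can be handed to it at the end, since our construction leaves such a vertex non-envied.} multigraph with $n\ge2$ vertices. We write $E_i$ for the set of edges incident to $i$, and $E_{ij}=E_i\cap E_j$ for $i\ne j$. A \emph{pair} is any set of two vertices, adjacent or not. Each vertex $i$ has a valuation $v_i:2^E\to\mathbb R$ with $v_i(S)=v_i(S\cap E_i)$, and with $v_i(S)\le v_i(T)$ whenever $S\subseteq T$.

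\medskip\noindent
{\bf Allocation, envy and EFX.} An \emph{allocation} $\X=(X_i)_{i\in V}$ consists of disjoint sets of edges. Its set of unallocated edges is $U(\X)$, and it is \emph{complete} if $U(\X)=\emptyset$. Its \emph{social welfare} is $\sum_i v_i(X_i)$. Vertex $j$ \emph{envies} $i$ if $v_j(X_i)>v_j(X_j)$. The allocation is \emph{EFX} if $v_j(X_j)\ge v_j(X_i\setminus\{e\})$ for all $i,j$ and all $e\in X_i$, including edges $e$ that are worthless to $j$.

\medskip\noindent
{\bf Splits.} A \emph{split} of the pair $\{i,j\}$ is a partition of $E_{ij}$ into two possibly empty sets $A,B$, its \emph{halves}. We define
\[
w_j(i)=\min_{(A,B)}\ \max\{v_j(A),v_j(B)\},
\]
where $(A,B)$ ranges over the splits of $\{i,j\}$. A split that attains the minimum is a \emph{minimax split} for $j$. Thus every split has a half worth at least $w_j(i)$ to $j$, and in a minimax split for $j$ neither half is worth more.

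A split is an \emph{EFX-cut} for $j$ if $v_j(A)\ge v_j(B\setminus\{e\})$ for all $e\in B$, and $v_j(B)\ge v_j(A\setminus\{e\})$ for all $e\in A$. We recall why one exists.

\begin{lemma}[\cite{PR}]
Every pair $\{i,j\}$ has an EFX-cut for $j$.
\end{lemma}

\begin{proof}
Among the splits with $v_j(A)\le v_j(B)$, maximize $v_j(A)$ and then $|A|$. The second condition holds by monotonicity. If $v_j(B\setminus\{e\})>v_j(A)$ for some $e\in B$, move $e$ to $A$. Both new halves are worth at least $v_j(A)$, and equality is possible only for $A\cup\{e\}$, which is larger than $A$. This contradicts the choice of the split.
\end{proof}

\noindent
{\bf Admissible sets.} Once a split is fixed for every pair, ``half'' refers to these splits. A set $S\subseteq E_i$ is \emph{admissible for $i$} if, for every $j\neq i$, the set $S\cap E_{ij}$ is empty or a half of $\{i,j\}$.

\section{Constructing the Allocation}

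We prove Theorem~\ref{thm:main} in three steps. The first two work in every multigraph and establish the following properties.

\begin{tcolorbox}[colback=black!5!white,colframe=black!75!black]
Step 1 fixes a split of every pair, a vertex $f(i)\ne i$ for every $i$, and a set $D\subseteq V$, and it finds an allocation $\X$, such that:
\begin{itemize}
\item[(1)] $|D|\le n/2$. For every $i\in D$, we have $f(i)\notin D$, and the split of $\{i,f(i)\}$ is an EFX-cut for $f(i)$.
\item[(2)] Every $X_i$ is admissible for $i$.
\item[(3)] For all $i\neq j$ and every half $H$ of $\{i,j\}$, we have $v_j(H)\le v_j(X_j)$, unless $i\in D$, $j=f(i)$ and $X_i=H$.
\end{itemize}
Step 2 changes only $\X$, and adds:
\begin{itemize}
\item[(4)] Let $S$ be admissible for $i$. If $S\subseteq U(\X)$, or if $i$ is envied and $S\subseteq U(\X)\cup X_{f(i)}$, then $v_i(S)\le v_i(X_i)$.
\end{itemize}
\end{tcolorbox}

\begin{observation}\label{obs:envy}
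Assume Properties (1)--(3). If $j$ envies $i$, then $i\in D$, $j=f(i)$, and $X_i$ is a nonempty half of $\{i,j\}$. Moreover, $\X$ is EFX, at least $\lceil n/2\rceil$ vertices are non-envied, and every envious vertex is non-envied.
\end{observation}

\begin{proof}
If $j$ envies $i$, then by (2) the set $X_i\cap E_{ij}$ is a nonempty half that $j$ prefers to $X_j$. So the exception in (3) applies to it, which is the first statement. The exception does not apply to the other half $H'$. Since the split is an EFX-cut for $j$, we get $v_j(X_j)\ge v_j(H')\ge v_j(X_i\setminus\{e\})$ for all $e\in X_i$. The last two statements follow from (1).
\end{proof}

\subsection{Step 1 - Initial Allocation}

For every vertex $i$, choose $f(i)$ to maximize $w_i(j)$ over all $j\ne i$. Then choose $g(i)$ to maximize $w_i(j)$ over all $j\ne i$ with $f(j)\ne i$; if there is no such $j$, leave $g(i)$ undefined. Call $\{i,j\}$ an \emph{$f$-pair} if $f(i)=j$ and $f(j)=i$, and define \emph{$g$-pairs} in the same way.

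\begin{lemma}\label{lem:color}
There is a set $L\subseteq V$ that contains exactly one vertex of each $f$-pair and at most one vertex of each $g$-pair, such that $D=\{i: f(i)\in L\}$ is disjoint from $L$ and has at most $n/2$ elements.
\end{lemma}

\begin{proof}
The $f$-pairs form a matching, and so do the $g$-pairs. A union of two matchings has no odd cycle, so we can color $V$ with colors $1,2$ so that each of these pairs gets both colors. Let $L_c$ be the set of vertices of color $c$ that belong to an $f$-pair. It contains exactly one vertex of each $f$-pair and at most one of each $g$-pair. If $i\in L_c$, then $f(i)$ has the other color, so $f^{-1}(L_c)$ is disjoint from $L_c$. Finally, $f^{-1}(L_1)$ and $f^{-1}(L_2)$ are disjoint, so one of them has at most $n/2$ elements.
\end{proof}

\noindent
{\bf Choosers and cutters.} Fix such $L$ and $D$. Each vertex $i\notin L$ \emph{claims} the pair $\{i,f(i)\}$. Each vertex $i\in L$ claims $\{i,g(i)\}$, if $g(i)$ is defined. No pair $\{i,j\}$ is claimed by both of its vertices. Otherwise it would be an $f$-pair outside $L$, or a $g$-pair inside $L$, or we would have, say, $f(i)=j$ and $g(j)=i$, against the definition of $g$.

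In each pair, name one vertex the \emph{chooser} and the other the \emph{cutter}. The chooser of a claimed pair is the vertex that claims it; in other pairs the roles are arbitrary. Call the pairs $\{i,f(i)\}$ with $i\in D$ \emph{special}. Since $D\cap L=\emptyset$, such a pair has chooser $i\in D$ and cutter $f(i)\notin D$.

\medskip\noindent
{\bf Cutting and picking.} In every special pair, fix an EFX-cut for the cutter. In every other pair, fix a minimax split for the cutter. Then let the vertices pick once each, those of $D$ first. Vertex $j$ considers its pairs that are special or in which it is the chooser, and takes as $X_j$ a most valuable unallocated half of these pairs. If it has no such pair, then $X_j=\emptyset$.

\begin{lemma}\label{lem:init}
This construction satisfies Properties (1)--(3).
\end{lemma}

\begin{proof}
Properties (1) and (2) hold by construction. For (3), let $H$ be a half of $\{i,j\}$.

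\emph{Suppose that $j$ is the chooser.} The cutter $i$ can pick from this pair only if it is special, and then $i$ picks after $j$. So $H$ was available to $j$, and $v_j(H)\le v_j(X_j)$.

\emph{Suppose that $j$ is the cutter and the pair is special.} Then $i\in D$ and $j=f(i)$. Either $X_i=H$, or $H$ was available to $j$.

\emph{Suppose that $j$ is the cutter and the pair is not special.} Then $j$ claims a pair $\{j,k\}$ with $w_j(i)\le w_j(k)$. For $j\notin L$, this is the definition of $f(j)$. For $j\in L$, we have $f(i)\ne j$ because $\{i,j\}$ is not special, so it follows from the definition of $g(j)$. By the first case, $j$ values $X_j$ at least as much as both halves of $\{j,k\}$. Since $H$ comes from a minimax split for $j$,
\[
v_j(H)\le w_j(i)\le w_j(k)\le v_j(X_j).\qedhere
\]
\end{proof}

\subsection{Step 2 - Satisfying Property (4)}

Keep the splits, $f$ and $D$. From now on, let $\X$ have maximum social welfare among the allocations that satisfy (2) and (3). It exists by Lemma~\ref{lem:init}.

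\begin{lemma}
The allocation $\X$ satisfies Property (4).
\end{lemma}

\begin{proof}
Suppose that $i$ and $S$ violate (4). Replace the bundle of $i$ by $S$ and, if $i$ is envied, replace the bundle of $f(i)$ by $X_i$. The new bundles are disjoint, and they are admissible by Observation~\ref{obs:envy}. Every vertex whose bundle is replaced strictly gains. It remains to check (3) for the new allocation, as this contradicts maximality.

Suppose that $b$ prefers a half $H$ of $\{a,b\}$ to its new bundle. Then it also prefers $H$ to $X_b$, so $a\in D$, $b=f(a)$ and $X_a=H$. In particular, $b$ envies $a$ in $\X$. We have $a\ne i$, since otherwise the new bundle of $b$ would be $H$. If $i$ is envied, we also have $a\ne f(i)$, since $f(i)\notin D$. So $a$ still holds exactly $H$, and the exception in (3) applies.
\end{proof}

\subsection{Step 3 - Final Allocation}

In this step, envy refers to $\X$ unless stated otherwise. For adjacent $i,j$, Property (2) lets us name the two halves $H_{ij}$ and $H_{ji}$ so that $X_i\cap E_{ij}\subseteq H_{ij}$ and $X_j\cap E_{ij}\subseteq H_{ji}$. We define a complete allocation $\Y$ by giving each $H_{ij}$ to $i$, except when $i$ is envied and $j\ne f(i)$. In that case we \emph{park} $H_{ij}$ with a \emph{host}, chosen as follows.

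\begin{itemize}
\item If $i$ and $j$ have no common neighbor, the host is $f(i)$. It is non-envied and adjacent to $i$ by Observation~\ref{obs:envy}. Hence it is not adjacent to $j$. If $H_{ji}$ is parked too, its host $f(j)$ is adjacent to $j$, so the two hosts differ.

\item If $i$ and $j$ have a common neighbor, the host is a non-envied vertex outside $N(i)\cup N(j)$. If $H_{ji}$ is parked too, we use two different hosts. To see that this is possible, let $q\in\{1,2\}$ be the number of envied vertices among $i,j$. The set $N(i)\cup N(j)$ contains $i$ and $j$, so by the hypothesis of Theorem~\ref{thm:main} it contains at most $\lceil n/2\rceil-q$ non-envied vertices. By Observation~\ref{obs:envy}, at least $q$ non-envied vertices lie outside it.
\end{itemize}

Under both rules, the host is a non-envied vertex other than $i$ and $j$, and:
\begin{itemize}
\item[(H1)] the two halves of a pair go to different vertices;
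\item[(H2)] if $k$ hosts a half of a pair containing $\ell$, and $k$ is adjacent to $\ell$, then $k$ envies $\ell$.
\end{itemize}
The following lemma completes the proof of Theorem~\ref{thm:main}.

\begin{lemma}
The allocation $\Y$ is EFX.
\end{lemma}

\begin{proof}
An envied vertex $k$ receives only $H_{k f(k)}=X_k$. A non-envied vertex $k$ receives all the halves $H_{kj}$. So $X_k\subseteq Y_k$ for every $k$, and therefore also $Y_k\subseteq X_k\cup U(\X)$.

Let $\ell\ne k$. If $k$ is envied, then $Y_k=X_k$, and the EFX condition of $\ell$ towards $k$ is inherited from $\X$. So let $k$ be non-envied, and put $S=Y_k\cap E_\ell$. We show that $v_\ell(S)\le v_\ell(X_\ell)$, which implies that $\ell$ does not envy $k$ in $\Y$. By (H1), $S$ is admissible for $\ell$.

\begin{itemize}
\item If $k$ is not adjacent to $\ell$, then $X_k\cap E_\ell=\emptyset$. So $S\subseteq U(\X)$, and (4) applies.
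\item If $k$ envies $\ell$, then $k=f(\ell)$. So $S\subseteq U(\X)\cup X_{f(\ell)}$, and (4) applies.
\item Otherwise, (H2) shows that $k$ hosts no edge of $E_\ell$, so $S=H_{k\ell}$. By (3), the inequality holds unless $S=X_k$, and in that case it holds because $k$ is non-envied.\qedhere
\end{itemize}
\end{proof}

\section{Conclusion and Open Problems}

One initial allocation serves all three cases of \cite{SS}, as well as the triangle-free case of \cite{AAMM}. The structure of the multigraph is used only to find hosts for pairs that lie in a triangle. Whether the hypothesis of Theorem~\ref{thm:main} can be dropped for general monotone valuations is, as far as we know, open.

Our proof concerns existence only. It optimizes over all splits of a pair and over allocations, and we make no claim about running time. It would be interesting to know whether the same construction can match the running times obtained in \cite{AAMM}.

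\end{document}
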